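\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{deflemma}[theorem]{Definability Lemma}
\newtheorem{namelemma}[theorem]{Naming Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nops}{(\N,+,\times)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RS}{\mathcal{R}(\cS)}
\newcommand{\Rm}{\mathcal{R}_m}
\newcommand{\LH}{\mathcal{L}^*(H)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\diamondsuit$\medskip}

\title{Interpreting True Arithmetic\\ in Every Nontrivial Rogers Semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

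\begin{document}
\maketitle

\section{Introduction}

The theory of numberings compares the ways in which a family $\cS$ of
computably enumerable (c.e.) sets can be listed. A {\it computable numbering}
of $\cS$ is a map $\nu$ from $\N$ onto $\cS$ such that the relation
``$z\in\nu(n)$'' is c.e. One writes $\nu\le\mu$ if $\nu=\mu\circ f$ for a
computable $f$. The degrees of the computable numberings form an upper
semilattice $\RS$, the {\it Rogers semilattice} of $\cS$ (see Ershov
\cite{Er}, and Badaev and Goncharov \cite{BG} for a survey of problems). It is
{\it nontrivial} if it has at least two elements. Its structure varies greatly
with $\cS$, and few properties are known to hold in all nontrivial cases. The
two classical ones are that $\RS$ is infinite (Khutoretskii \cite{Kh}) and is
not a lattice (Selivanov \cite{Se}).

We consider the question whether every nontrivial Rogers semilattice has an
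undecidable theory. For $\cS=\{\emptyset,\{0\}\}$ one obtains $\Rm$, the
structure of c.e.\ many-one degrees. Here undecidability follows from
Lachlan's description of the initial intervals \cite{La}, and Nies \cite{N94}
interpreted true arithmetic, that is, $\Th\Nops$. The same initial intervals
occur for the other finite families with a nontrivial semilattice (see
\cite{Er}). For $\Sigma^0_n$-computable numberings, $n\ge2$, Badaev,
Goncharov, Podzorov and Sorbi \cite{BGPS} proved that every nontrivial Rogers
semilattice has a hereditarily undecidable theory. Their constructions use the
halting problem as an oracle and leave the classical case $n=1$ open.
Dorzhieva \cite{Do} obtained undecidability in the analytical hierarchy.
Bazhenov, Mustafa and Yamaleev \cite{BMY} interpreted true arithmetic in the
semilattice formed by the computable numberings of all families together. To
our knowledge, the question for an arbitrary single family of c.e.\ sets has
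remained open. We answer it, and determine the complexity of the theory.

\begin{mainthm}\label{main}
Let $\cS$ be a family of c.e.\ sets such that $\RS$ is nontrivial. Then the
theory of the partial order $\RS$ is hereditarily undecidable, and is
computably isomorphic to true arithmetic. The interpretation of true
arithmetic does not depend on $\cS$.
\end{mainthm}

The plan of the proof comes from Nies \cite{N98}. One proves a {\it
definability lemma}, which turns arithmetical subsets of a structure into sets
definable with parameters. One then applies it twice, to code a copy of
$\Nops$ and to recognize the standard ones among the coded models.

The definability lemma for $\Rm$ in \cite[Section 3.2]{N98} rests on the strong
minimal covers of Ershov and Lavrov \cite{EL}, which we do not have for a
general family. Instead we use a device familiar from Khutoretskii's theorem:
an index which is copying a member of $\cS$ can at any time be redirected to
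an index of a given numbering. Our definability lemma applies to the intervals
that satisfy the reduction principle. In Section~\ref{sep} we show that such
intervals exist, and we draw a computational consequence from this first-order
property. Section~\ref{def} contains the definability lemma, and
Sections~\ref{cod} and~\ref{int} its two applications.

\section{Preliminaries}

For standard results in computability theory see Soare \cite{So}. The halting
problem is denoted by $K$, and $\LH$ is the lattice of c.e.\ supersets of a
c.e.\ set $H$ modulo finite differences. A c.e.\ set $X$ also stands for the
element $(H\cup X)^*$ of this lattice. Throughout, $\cS$ is a family which has
a computable numbering.

\subsection{Sequences and numberings}

A {\it sequence} is a map $\alpha$ from a c.e.\ set into $\cS$ such that
``$z\in\alpha(n)$'' is c.e. The finite part of $\alpha(n)$ enumerated by stage
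$s$ is $\alpha_s(n)$. We write $\alpha\le\beta$ if $\alpha=\beta\circ f$ for a
partial computable $f:\dom\alpha\to\dom\beta$. The join $\alpha\oplus\beta$ is
defined on the disjoint union of the domains, and $\alpha|W$ is the
restriction of $\alpha$ to a c.e.\ set $W$.

From now on a {\it numbering} is a sequence which is onto $\cS$. Each
numbering is equivalent to one with domain $\N$, so the degrees still form
$\RS$. Given numberings are assumed to have domain $\N$. A {\it $\nu$-index}
for a set $A$ is a number $y$ such that $\nu(y)=A$.

\begin{fact}\label{basic}
\begin{enumerate}
\item[(i)] A sequence with finite domain is reducible to every numbering. If
$\alpha|V\le\xi$ and $\alpha|W\le\xi$, then $\alpha|(V\cup W)\le\xi$.
\item[(ii)] If $\alpha\le\xi\oplus\eta$, then $\dom\alpha$ splits into c.e.\
sets $Z_0,Z_1$ such that $\alpha|Z_0\le\xi$ and $\alpha|Z_1\le\eta$.
\item[(iii)] If $\nu\le\xi\le\nu\oplus\alpha$, then
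$\xi\equiv\nu\oplus\alpha|W$ for a c.e.\ set $W\subseteq\dom\alpha$.
\end{enumerate}
\end{fact}

\pf (i) is clear. In (ii), split according to the side on which the reduction
lands. In (iii), let $W$ consist of the indices of $\alpha$ in the range of
the reduction. \eop

By (ii), an interval of $\RS$ which is a lattice is distributive.

\begin{fact}\label{arith}
$\Th(\RS)\le_m\Th\Nops$. A relation defined in $\RS$ with parameters is
arithmetical on indices, at a level which depends only on the defining
formula.
\end{fact}

\pf Fix a numbering $\nu$. It is a $\Pi^0_4$ property of a uniformly c.e.\
list of sets to have the same range as $\nu$. Reducibility between such lists
is $\Sigma^0_3$. \eop

\subsection{Conventions for the constructions}\label{conv}

From a $\Pi^0_2$ statement one effectively obtains a {\it clock}: a computable
nondecreasing function of the stage which is unbounded iff the statement is
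true. By the recursion theorem, we may use clocks for statements about the
sequence under construction.

In Lemmas~\ref{exist} and~\ref{name} we are given a numbering $\nu$ and build
a numbering $\gamma$ with indices of two kinds. On the {\it base indices},
$\gamma$ repeats a given numbering. The other indices are the {\it positions}
$(\sigma,s)$, where $\sigma$ is a strategy and $s$ is a stage. We identify the
set of all indices with $\N$, in such a way that $(\sigma,s)\ge s$. Let
$T_\sigma=\{(\sigma,s):s\in\N\}$.

At stage $s$ the strategy $\sigma$ may {\it create} $(\sigma,s)$. This
position is then {\it live}, and copies some set $\alpha(x)$ from a given
sequence, stage by stage. To {\it discard} it at a stage $t$ means to stop
copying and give it the value
\[
\nu(d(\alpha_t(x))),
\]
where $d(D)$ is the first $y$ found such that $D\subseteq\nu(y)$. The search
succeeds because $\nu$ is onto. A position which is not created at its stage
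counts as discarded, with value $\nu(0)$. Thus all values of $\gamma$ lie in
$\cS$, and {\it when a position is discarded we obtain a $\nu$-index for its
value}. To {\it initialize} a strategy means to discard its live positions
and let it start afresh.

Call $\varphi_i$ {\it faithful} (for $\gamma$) if
$\gamma(\varphi_i(n))=\gamma(n)$ for all $n\in\dom\varphi_i$. This is a
$\Pi^0_2$ statement. Each strategy will have a {\it rank} in $\N$. A position
$n$ of a strategy of rank $k$ is {\it moved to $m$} at the first stage $s$ such
that, for some $i\le k$,
\[
\varphi_{i,s}(n)=m\ne n\quad\text{and the clock for ``$\varphi_i$ is
faithful'' exceeds } n.
\]
We use the least such $i$. As usual $m<s$, so $m$ cannot be created at a stage
$\ge s$. Being moved is only an event that we observe. It does not change the
value of $n$.

We say that $(\gamma,H)$ is a {\it rigid pair} if $H$ is c.e., $\gamma|H$ is a
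numbering, and $X\mapsto\deg(\gamma|(H\cup X))$ induces an isomorphism from
$\LH$ onto the interval $[\deg(\gamma|H),\deg\gamma]$.

\begin{fact}\label{move}
\begin{enumerate}
\item[(i)] For each $\sigma$ and almost all $n\in T_\sigma$, if $n$ is moved
to $m$ then $\gamma(n)=\gamma(m)$.
\item[(ii)] Suppose that the c.e.\ set $H$ contains the base indices and the
moved positions, and that for each $k$ it contains almost all positions of
strategies of rank $k$. Then $(\gamma,H)$ is a rigid pair.
\end{enumerate}
\end{fact}

\pf (i) Only finitely many $\varphi_i$ are considered for $\sigma$, and the
unfaithful ones have bounded clocks.

(ii) By Fact~\ref{basic}, the map is well defined, monotone and onto. Suppose
that $\gamma|(H\cup X)\le\gamma|(H\cup Y)$ via $\varphi_i$, with domain
$H\cup X$. Then $\varphi_i$ is faithful. If $n\in X-H$ belongs to a strategy
of rank $\ge i$, then $\varphi_i(n)=n$, since $n$ is never moved. Hence
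$X-H\subseteq^*Y$. \eop

\section{Separated intervals}\label{sep}

\begin{definition}
Let $\dg c\le\dg x,\dg y$ in $\RS$. We say that $\dg x,\dg y$ {\rm can be
separated over} $\dg c$ if there are $\dg x'\le\dg x$ and $\dg y'\le\dg y$
such that $\dg x'\vee\dg y'=\dg x\vee\dg y$ and $\dg x'\wedge\dg y'=\dg c$. An
interval is {\rm separated} if this holds for all $\dg c\le\dg x,\dg y$ in the
interval.
\end{definition}

This is a first-order property of the endpoints. By the reduction principle
for c.e.\ sets, the interval given by a rigid pair is separated. We first show
that rigid pairs exist.

\begin{lemma}\label{exist}
Let $\nu,\mu$ be numberings such that $\mu\not\le\nu$. Then there are a rigid
pair $(\gamma,H)$ with $\nu\le\gamma|H$, and pairwise disjoint, uniformly
computable sets $T_k$ $(k\in\N)$, each of which has exactly one element
outside $H$.
\end{lemma}

\pf On the base indices $\gamma$ repeats $\nu$. For each $k\in\N$ there is a
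strategy $k$, of rank $k$. It goes through rounds $x=0,1,\dots$, and in round
$x$ it has a {\it marker}, a position which copies $\mu(x)$. Initialization
removes the marker and returns the strategy to round~$0$.

\medskip\noindent{\it Construction.} At stage $s$, see whether some current
marker has been moved. If so, let $k$ be the least strategy with such a
marker. The position stays live, but ceases to be a marker. Strategy $k$
passes to its next round, and all strategies $>k$ are initialized. In any
case, each strategy $k'\le s$ without a marker now creates $(k',s)$ as its
marker.

\medskip
We claim that each strategy ends only finitely many rounds. Otherwise let $k$
be the least counterexample. Let $n_x$ be its marker for round $x$ after its
last initialization. Then $\gamma(n_x)=\mu(x)$, and $n_x$ is moved to some
$m_x$. By Fact~\ref{move}(i), $\gamma(m_x)=\mu(x)$ for almost all $x$. When
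round $x$ has ended, we can tell that one of the following holds:
\begin{itemize}
\item $m_x$ is a base index or a discarded position;
\item $m_x=n_{x'}$ for some $x'<x$;
\item $m_x$ is one of the finitely many positions ever created by strategies
$<k$.
\end{itemize}
(The first case includes the positions of strategies $>k$.) With a finite
table, we can therefore compute a $\nu$-index for $\mu(x)$ by recursion on
$x$. This contradicts $\mu\not\le\nu$.

So each strategy has a permanent marker, and this marker is never moved. Let
$H$ consist of all other indices. Then $H$ is c.e., and Fact~\ref{move}(ii)
applies. \eop

Next we show that a separated interval cannot contain a nontrivial sequence
whose indices we are free to redirect.

\begin{definition}
A sequence $\delta$ is {\rm collapsible over} a numbering $\nu$ if there are
partial computable functions $j,h$ such that, for all $p\in\dom\delta$ and all
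$e$, we have $j(p,e)\in\dom\delta$ and
\[
\delta(j(p,e))=
\begin{cases}
\delta(p)&\text{if } e\notin K,\\
\nu(h(p,e))&\text{if } e\in K.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{room}
If $\delta$ is collapsible over $\nu$ and $\delta\not\le\nu$, then the
interval $[\deg\nu,\deg(\nu\oplus\delta)]$ is not separated.
\end{lemma}

\pf We build a numbering $\xi\le\nu\oplus\delta$. It repeats $\nu$ on the base
indices. Its other indices, again called positions, are created in pairs
$(n_0,n_1)$, consisting of a {\it left} and a {\it right} position. We use
them up in order, so that each is eventually created.

By the recursion theorem and the completeness of $K$, we have an infinite
computable supply of numbers $e$ such that $e\in K$ iff we decide to {\it
fire} $e$. To create a pair {\it over $p$}, take three new such numbers
$e,e_0,e_1$, and let
\[
q=j(p,e),\qquad \xi(n_0)=\delta(j(q,e_0)),\qquad \xi(n_1)=\delta(j(q,e_1)).
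\]
As long as none of the three has been fired, we may declare the pair {\it
tied}. In this proof, to discard a member $n_r$ of an untied pair means to
fire $e_r$. A tied pair is discarded as a whole, by firing $e$. Three
properties follow:
\begin{itemize}
\item on discarding a position we obtain a $\nu$-index for its value;
\item a position over $p$ which is never discarded has the value $\delta(p)$;
\item the members of a tied pair have the same value, whatever happens later.
\end{itemize}

\noindent{\it Construction.} List $\dom\delta$ as $p_0,p_1,\dots$. We dovetail
strategies $k=\langle i,i'\rangle$. In round $t$, strategy $k$ does the
following.
\begin{enumerate}
\item Create a pair $(n_0,n_1)$ over $p_t$. Wait until $\varphi_i(n_0)$ and
$\varphi_i(n_1)$ are defined and are base indices or created positions, and
until the clock for ``$\varphi_i$ and $\varphi_{i'}$ are faithful for $\xi$''
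exceeds~$t$.
\item If $\varphi_i$ fixes both $n_0$ and $n_1$, tie the pair, and wait until
$\varphi_{i'}(n_0)$ is defined and is a base index. Otherwise choose $r$ such
that $\varphi_i(n_r)\ne n_r$, and discard $n_{1-r}$.
\item Initialize all strategies $>k$, and pass to round $t+1$.
\end{enumerate}

Suppose that $k$ is the least strategy which ends infinitely many rounds. Then
$\varphi_i$ and $\varphi_{i'}$ are faithful. Consider round $t$ after the last
initialization of $k$. If the pair is tied, then $\varphi_{i'}(n_0)$ gives a
$\nu$-index for $\delta(p_t)$. Otherwise $\delta(p_t)=\xi(m)$, where
$m=\varphi_i(n_r)$. At the end of the round, $m$ is a base index, or is
discarded, or is a position which $k$ created in a round $t'<t$ and never
discards, or is one of the finitely many positions of strategies $<k$. In the
third case $\xi(m)=\delta(p_{t'})$. Recursion on $t$ now yields
$\delta\le\nu$, a contradiction. So each strategy eventually waits forever.

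Let $\dg x$ be the degree of $\xi$ restricted to the base indices and the left
positions. Define $\dg y$ in the same way from the right positions. Assume
that $\dg x',\dg y'$ separate them over $\deg\nu$. By Fact~\ref{basic}(iii),
\[
\dg x'=\deg(\nu\oplus\xi|U),\qquad \dg y'=\deg(\nu\oplus\xi|V)
\]
for a c.e.\ set $U$ of left positions and a c.e.\ set $V$ of right positions.
Since $\dg x'\vee\dg y'=\deg\xi$, there is a total faithful $\varphi_i$ whose
values are base indices or lie in $U\cup V$.

Let $T$ be the c.e.\ set of left members of those tied pairs which $\varphi_i$
fixes pointwise. These positions lie in $U$, and their partners lie in $V$. So
$\deg(\nu\oplus\xi|T)\le\dg x',\dg y'$, and hence $\xi|T\le\nu$. Choose a
faithful $\varphi_{i'}$ which maps $T$ to base indices. Then strategy
$\langle i,i'\rangle$ never waits forever, a contradiction. \eop

\section{The definability lemma}\label{def}

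An {\it ideal} of an interval is a nonempty subset which is closed downward in
the interval and under joins. By Fact~\ref{basic}(iii), an ideal $J$ of
$[\deg\nu,\deg\beta]$ is determined by its {\it index set}
\[
\Theta J=\{e:\deg(\nu\oplus\beta|W_e)\in J\}.
\]

\begin{deflemma}\label{DL}
For each $m\ge1$ there is a formula $\psi_m(y;\bar q)$, independent of $\cS$,
with the following property.
\begin{quote}
If $J$ is an ideal of a separated interval of $\RS$ and
$\Theta J\le_T\emptyset^{(m)}$, then $\psi_m$ defines $J$ in $\RS$ from
suitable parameters.
\end{quote}
\end{deflemma}

Fix numberings $\nu\le\beta$ such that $[\deg\nu,\deg\beta]$ is separated. The
idea is to give the elements of this interval {\it names} in a second interval
$[\dg h,\dg g]$ above it. If $\dg x$ is a name for $\dg y$, then every
$\dg u\ge\deg\nu$ such that $\dg x\le\dg u\vee\dg h$ bounds $\dg y$. The names
are pairwise disjoint in $[\dg h,\dg g]$, even when they name the same
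element. This allows us to arrange them in an array, and to express iterated
limits along the array by first-order quantifiers.

\subsection{Names}

Suppose we are given uniformly c.e.\ nonempty sets $V_c$, where $c$ ranges
over a computable set of {\it colors}, identified with $\N$. Suppose also that
from $c$ we can compute a finite set $\Lambda_c$ of pairs of numbers such that
\begin{equation}\label{incl}
(e,f)\in\Lambda_c\ \Rightarrow\ V_c\subseteq W_f .
\end{equation}
Call a pair $(e,f)$ {\it true} if $\beta|W_e\not\le\nu\oplus\beta|W_f$. Call
$c$ {\it sound} if all pairs in $\Lambda_c$ are true.

\begin{namelemma}\label{name}
There are a rigid pair $(\gamma,H)$ and pairwise disjoint, uniformly
computable sets $C_c$, whose union is computable and contains $\N-H$, with the
following properties.
\begin{enumerate}
\item[(i)] $\beta\le\gamma|H$.
\item[(ii)] If $c$ is sound, $Z$ is c.e.\ and $C_c-H\subseteq Z$, then
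$\beta|V_c\le\nu\oplus\gamma|Z$.
\item[(iii)] If $(e,f)$ is true, then
$\beta|W_e\not\le\nu\oplus\gamma|G_{e,f}$, where
\[
G_{e,f}=\bigcup\{C_c:(e,f)\in\Lambda_c\}.
\]
\end{enumerate}
\end{namelemma}

\pf We follow Section~\ref{conv}. On the base indices $\gamma$ repeats
$\beta$, while discarded positions receive $\nu$-indices. The strategies are
the strings $\sigma\in\{0,1\}^{<\omega}$, and the rank of $\sigma$ is
$|\sigma|$. If $|\sigma|=\langle c,z\rangle$, then $\sigma$ has color $c$ and
works for (ii) with $Z=W_z$. Let $C_c$ be the union of the sets $T_\sigma$ for
$\sigma$ of color~$c$.

A {\it task} for color $c$ is a pair $p=(x,F)$, where $x\in V_c$ and $F$ is a
finite set of numbers. Let $t(p)$ be the least $s$ such that
$F\cap K_s\ne\emptyset$, and $t(p)=\infty$ if there is none. A position
created for $p$ copies $\beta(x)$ and is said to lie {\it over $x$}. It will
be discarded at stage $t(p)$, unless it has been {\it frozen} before.

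The strategy $\sigma$ goes through a computable list without repetitions of
the tasks for its color, with one round for each task. It enumerates a set
$U_\sigma\subseteq V_c$, and at any time it has at most one marker. In a given
round, a position is {\it old} if it was created at a stage before the first
visit to $\sigma$ in this round. Old positions may be declared {\it spent} for
the rest of the round. Initialization discards all live positions of $\sigma$,
frozen or not. It also empties $U_\sigma$, removes the marker and returns
$\sigma$ to its first task.

\medskip\noindent{\it Construction.} Stage $s$ has three parts.

(a) Discard each live, unfrozen position whose task $p$ satisfies $t(p)=s$.

(b) For each $k=\langle e,f,i\rangle\le s$, consult the clock for
\begin{equation}\label{neg}
\text{``$\varphi_i$ reduces $\beta|W_e$ to $\nu\oplus\gamma|G_{e,f}$''.}
\end{equation}
If it has just increased, initialize each $\sigma$ with $|\sigma|\ge k$ whose
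color $c$ satisfies $(e,f)\in\Lambda_c$.

(c) Visit strategies of lengths $0,\dots,s$ in turn, beginning with the empty
string. Suppose that we visit $\sigma$, where $|\sigma|=\langle c,z\rangle$,
and that its current task is $p=(x,F)$. Apply the first suitable case, if
there is one.
\begin{enumerate}
\item $t(p)\le s$ or $x\in U_\sigma$. End the round.
\item $\sigma$ has no marker. Create $(\sigma,s)$ for $p$, and make it the
marker.
\item The marker is in $W_{z,s}$. Put $x$ into $U_\sigma$, freeze all live
positions of $\sigma$ over $x$, and end the round.
\item The marker has been moved, say to $m$. If $m$ is old and not spent,
discard the marker and declare $m$ spent; now $\sigma$ has no marker.
Otherwise end the round.
\end{enumerate}
If the round ends, then the marker, if any, ceases to be a marker but is not
discarded. We initialize all extensions of $\sigma1$, including $\sigma1$
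itself, and go on to $\sigma0$. If the round does not end, we go on to
$\sigma1$. This completes the construction.

\medskip
In each round there are only finitely many old positions, so only finitely
many markers are created. Let $H$ consist of all indices except the permanent
markers which are never moved. Then $H$ is c.e. Each strategy has at most one
position outside $H$, and there are finitely many strategies of each rank. By
Fact~\ref{move}(ii), $(\gamma,H)$ is a rigid pair. Clearly (i) holds.

\begin{claim}\label{claim}
Let $|\sigma|=\langle c,z\rangle$. Then
$\gamma|T_\sigma\le\nu\oplus\beta|V_c$. If $\sigma$ is initialized only
finitely often and ends infinitely many rounds, then also
$\beta|V_c\le\nu\oplus\gamma|W_z$.
\end{claim}

\noindent{\it Proof of the Claim.} We use induction on $|\sigma|$. If $\sigma$
is initialized infinitely often, then all its positions are discarded. If it
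is initialized finitely often and ends finitely many rounds, then it creates
only finitely many positions. In both cases $\gamma|T_\sigma\le\nu$.

In the remaining case we consider only what $\sigma$ does after its last
initialization. Let $U$ be the c.e.\ set $U_\sigma$ which it then enumerates,
and let $\nu'=\nu\oplus\beta|U$. Let $w(x)$ be the stage at which $x$ enters
$U$, or $\infty$. Define a sequence $\delta$ on the tasks $p=(x,F)$ for color
$c$ by
\[
\delta(p)=
\begin{cases}
\nu(d(\beta_{t(p)}(x)))&\text{if } t(p)<\infty\text{ and }t(p)\le w(x),\\
\beta(x)&\text{otherwise.}
\end{cases}
\]
By (a) and Case 3, a position created by $\sigma$ for $p$ has the value
$\delta(p)$, unless it is discarded in Case 4. Once we know that $t(p)$ or
$w(x)$ is finite, we can compute a $\nu'$-index for $\delta(p)$. Therefore
$\delta$ is collapsible over $\nu'$, via $j((x,F),e)=(x,F\cup\{e\})$.

We show that $\delta\le\beta$. By Fact~\ref{move}(i), we may disregard the
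finitely many rounds in which some marker is moved to an index with a
different value. Given $p$, wait for the end of its round. If the round ends
by Case 1 or 3, we obtain a $\nu'$-index, and hence a $\beta$-index, for
$\delta(p)$. Suppose that it ends by Case 4, with the marker $n$ moved to $m$.
Then $\delta(p)=\gamma(n)=\gamma(m)$, and we can tell which of the following
applies.
\begin{itemize}
\item $m$ is a base index, or a position which was never created. Then we have
a $\beta$-index for $\gamma(m)$.
\item $m$ is old. Then it is spent. So an earlier marker $n'$ of this round
was moved to $m$ and was discarded. This gives a $\nu$-index for
$\gamma(n')=\gamma(m)$.
\item $m$ was created during the round by a proper initial segment $\tau$ of
$\sigma$. There are finitely many such $\tau$, and $\gamma|T_\tau\le\beta$ by
the inductive hypothesis.
\item $m$ was created during the round by $\sigma$. Since $m\ne n$, it is an
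earlier marker of this round, and has been discarded.
\item $m$ was created during the round by some other strategy $\tau$. This
$\tau$ is not to the left of $\sigma$, since $\sigma$ is not initialized. It
does not extend $\sigma0$, since $m$ was created at a stage before the round
ended. So $\tau$ extends $\sigma1$ or lies to the right of $\sigma$. In both
cases $\tau$ is initialized at the stage where the round ends, and $m$ is
discarded.
\end{itemize}
Thus $\delta\le\beta$. The interval $[\deg\nu',\deg(\nu'\oplus\delta)]$ is
contained in $[\deg\nu,\deg\beta]$, so it is separated. Lemma~\ref{room} now
implies that $\delta\le\nu'$.

For a position created by $\sigma$ for $p$, we see by the end of the round
whether it is discarded in Case 4 or has the value $\delta(p)$. Hence
$\gamma|T_\sigma\le\nu'\le\nu\oplus\beta|V_c$. Moreover,
$\delta((x,\emptyset))=\beta(x)$ for $x\in V_c$, so $\beta|V_c\le\nu'$.
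Finally, when $x$ enters $U$ we freeze a live marker over $x$ which lies in
$W_z$. This position keeps the value $\beta(x)$. So $\beta|U\le\gamma|W_z$,
and the Claim follows.

\medskip
To prove (iii), let $(e,f)$ be true. Assume that (\ref{neg}) holds for some
$i$, and let $k=\langle e,f,i\rangle$. By (b), every position in $G_{e,f}$
which belongs to a strategy of rank $\ge k$ is discarded. Each of the other
positions in $G_{e,f}$ belongs to one of finitely many strategies $\sigma$,
and for these $\gamma|T_\sigma\le\nu\oplus\beta|W_f$ by Claim~\ref{claim} and
(\ref{incl}). Therefore
\[
\beta|W_e\le\nu\oplus\gamma|G_{e,f}\le\nu\oplus\beta|W_f ,
\]
a contradiction.

To prove (ii), let $c$ be sound and $C_c-H\subseteq W_z$. Let $\sigma$ be the
leftmost string of length $\langle c,z\rangle$ which is visited infinitely
often. Only finitely many $k$ can initialize $\sigma$ in (b), and by (iii)
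their clocks are bounded. So $\sigma$ is initialized only finitely often. If
it stayed in some round forever, it would have a permanent marker which is
never moved and never enters $W_z$. This marker would lie in $C_c-H$, which is
impossible. Hence $\sigma$ ends infinitely many rounds, and Claim~\ref{claim}
applies. \eop

\subsection{Proof of the definability lemma}

We need to quantify over bounded parts of the array of names. The following
fact is a simple version of the case $n=1$ of Harrington's ideal definability
lemma \cite[Section 4.2]{N98}.

\begin{fact}\label{bounded}
Let $H$ be c.e.\ and let $\rho:\N\to\N$ be computable. There is a c.e.\ set
$D$ such that, for each c.e.\ $X$,
\[
X\cap D\subseteq^*H\ \Leftrightarrow\ \rho\text{ is bounded on }X-H .
\]
\end{fact}

\pf For each $k=\langle e,t\rangle$, list $\{n\in W_e:\rho(n)\ge k\}$. Put the
members of the list into $D$ one by one, waiting after each until it enters
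$H$. Thus $k$ contributes at most one element $n$ to $D-H$, and
$\rho(n)\ge k$. This proves ``$\Leftarrow$''. If $\rho$ is unbounded on
$W_e-H$, then each $\langle e,t\rangle$ contributes an element of $W_e-H$, and
there are infinitely many of these. \eop

Let $J$ be an ideal of $[\deg\nu,\deg\beta]$ with
$\Theta J\le_T\emptyset^{(m)}$, and let $r=m+1$. The colors will be the tuples
$c=(c_0,\dots,c_r)\in\N^{r+1}$. Applying the Limit Lemma $m$ times, we obtain
a computable array of finite sets $E(c_1,\dots,c_r)\subseteq[0,c_1]$ such that
\[
\Theta J\cap[0,c_1]=\lim_{c_2}\cdots\lim_{c_r}E(c_1,\dots,c_r),
\]
where all the intermediate limits exist. Write $E_c=E(c_1,\dots,c_r)$. There
is then a function $\theta$, which need not be computable, such that
$E_c=\Theta J\cap[0,c_1]$ whenever
\begin{equation}\label{acc}
c_t>\theta(c_1,\dots,c_{t-1})\qquad(2\le t\le r).
\end{equation}

For a finite set $A$, let $f(A)$ be a canonical index for
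$\{0\}\cup\bigcup_{e\in A}W_e$. Define
\begin{align*}
V_c&=W_{f(E_c\cap[0,c_0])},\\
\Lambda_c&=\{(e,f(A)):\ e\in[0,c_1]-E_c\ \ \&\ \
E_c\cap[0,c_0]\subseteq A\subseteq E_c\}.
\end{align*}
Then (\ref{incl}) holds. If $c$ satisfies (\ref{acc}), then $c$ is sound,
because each pair $(e,f(A))\in\Lambda_c$ has $e\notin\Theta J$ and
$f(A)\in\Theta J$.

Apply the Naming Lemma. Let $\dg h=\deg(\gamma|H)$ and $\dg g=\deg\gamma$, and
identify $[\dg h,\dg g]$ with $\LH$. For $t\le r$, let $\rho_t(n)=c_t$ if
$n\in C_c$, and $\rho_t(n)=0$ if $n$ is in no $C_c$. Call an element $X$ of
$[\dg h,\dg g]$ {\it $t$-bounded} if $\rho_t$ is bounded on $X-H$. By
Fact~\ref{bounded}, this means that $X\wedge\dg d_t=\dg h$ for a certain
parameter $\dg d_t$.

Let $\dg a=\deg\nu$ and $\dg b=\deg\beta$. The parameters of $\psi_m$ are
$\dg a,\dg b,\dg h,\dg g,\dg d_0,\dots,\dg d_r$. The formula says that
$\dg a\le y\le\dg b$ and
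\begin{equation}\label{formula}
\begin{split}
\exists x_0\ \forall z_1\exists x_1\cdots\forall z_r\exists x_r\
\Bigl[&\bigwedge_{1\le t\le r}(x_t\le x_{t-1}\ \&\ x_t\wedge z_t=\dg h)\\
&\&\ \ \forall u\ge\dg a\ (x_r\le u\vee\dg h\ \Rightarrow\ y\le u)\Bigr],
\end{split}
\end{equation}
where $x_t$ and $z_t$ range over the $t$-bounded elements of $[\dg h,\dg g]$.
We verify that $\dg y=\deg(\nu\oplus\beta|W_e)$ satisfies (\ref{formula}) iff
$e\in\Theta J$.

\medskip
Suppose that $e\in\Theta J$. Put $c_0=e$ and $x_0=\{n:\rho_0(n)=c_0\}$. Given
$z_t$, choose $c_t\ge e$ above the values of $\rho_t$ on $z_t-H$, and so large
that (\ref{acc}) holds for this $t$. Let
$x_t=x_{t-1}\cap\{n:\rho_t(n)=c_t\}$. In the end $x_r$ is the element $C_c$,
where $c$ is sound and $W_e\subseteq V_c$.

Now let $\dg u\ge\dg a$ and $x_r\le\dg u\vee\dg h$, and let $\eta$ be a
numbering in $\dg u$. By Fact~\ref{basic}(ii), $C_c$ splits into c.e.\ sets
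$Z_0,Z_1$ such that $\gamma|Z_0\le\eta$ and $\gamma|Z_1\le\gamma|H$. Since
$(\gamma,H)$ is rigid, $Z_1-H$ is finite. So $Z=Z_0\cup(Z_1-H)$ is a c.e.\ set
containing $C_c-H$, and $\gamma|Z\le\eta$. By (ii) of the Naming Lemma,
$\dg y\le\dg u$.

\medskip
Suppose that $e\notin\Theta J$. We describe choices of $z_1,\dots,z_r$ which
refute (\ref{formula}). When $x_t$ has been chosen, let $b_t$ bound $\rho_t$
on $x_t-H$. Take $z_1=\{n:\rho_1(n)\le\max(e,b_0)\}$. For $t\ge2$, take
$z_t=\{n:\rho_t(n)\le l_t\}$, where $l_t$ is the maximum of
$\theta(c_1,\dots,c_{t-1})$ over $c_1\le b_1,\dots,c_{t-1}\le b_{t-1}$.

Assume that the first line of the matrix of (\ref{formula}) holds. Then almost
every element of $x_r-H$ has a color $c$ which satisfies (\ref{acc}),
$c_0\le b_0$ and $c_1>\max(e,b_0)$. Let $A=\Theta J\cap[0,b_0]$. The pair
$(e,f(A))$ is true, and belongs to $\Lambda_c$ for all these colors. Let
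\[
\dg u=\deg(\nu\oplus\gamma|G_{e,f(A)}).
\]
Then $x_r\le\dg u\vee\dg h$. But $\dg y\not\le\dg u$, by (iii) of the Naming
Lemma. This proves the Definability Lemma. \eop

\section{Coding a copy of $\Nops$}\label{cod}

Suppose that $\RS$ is nontrivial. Take $(\gamma,H)$ and the sets $T_k$ from
Lemma~\ref{exist}, and let $L=\LH$. We view $L$ as a separated interval of
$\RS$, so that the Definability Lemma applies to its arithmetical ideals. The
coding uses rows and columns as in Harrington and Nies \cite{HN} (see also
\cite[Section 4.4]{N98}), with prime filters in place of atoms.

A sequence $(F_n)$ of prime filters of $L$ is {\it discrete} if there are
pairwise disjoint elements $D_n\in F_n$. For an ideal $I$, call $x$ an {\it
$I$-atom} if $x\notin I$ and $x$ does not bound two disjoint elements outside
$I$.

\begin{fact}\label{discrete}
Let $(F_n)$ be discrete. Then $I=L-\bigcup_nF_n$ is an ideal, and the filters
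$F_n$ are exactly the sets $\{y:x\wedge y\notin I\}$, where $x$ is an
$I$-atom.
\end{fact}

\pf The complement of a prime filter is an ideal, so $I$ is one. If
$x\in F_n\cap F_{n'}$ and $n\ne n'$, then $x\wedge D_n$ and $x\wedge D_{n'}$
are disjoint and outside $I$. Conversely, disjoint elements cannot lie in the
same $F_n$. So the $I$-atoms are the elements which lie in exactly one $F_n$.
For such an $x$, we have $y\in F_n$ iff $x\wedge y\notin I$. Each $F_n$ occurs,
via $x=D_n$. \eop

Thus, if $I$ is definable, we can quantify over the filters $F_n$.

\medskip\noindent{\it Rows and columns.} Read each $k$ as a code for a triple
$(n,(e_0,\dots,e_l),t)$. Let the row $R_n$ be the union of the sets $T_k$ for
which the first component is $n$. The columns are pairwise disjoint, uniformly
c.e.\ sets $B_a$ $(a\in\N)$, defined as follows. For an element of $T_k$, wait
until it appears in some $W_{e_a}$, $a\le l$, and put it into $B_a$ for the
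first $a$ found. Let $I_0$ be the ideal of $L$ generated by the elements which
are disjoint from some column.

We claim that $R_n\notin I_0$. Otherwise there are $e_0,\dots,e_l$ such that
\[
R_n\subseteq^*H\cup W_{e_0}\cup\dots\cup W_{e_l},\qquad
W_{e_a}\cap B_a\subseteq^*H\quad(a\le l).
\]
Let $k$ code $(n,(e_0,\dots,e_l),t)$. For almost all $t$, the element of
$T_k-H$ lies in some $W_{e_a}$, and hence in some $W_{e_a}\cap B_a$. This
gives infinitely many such elements outside $H$, a contradiction.

By the prime filter theorem, there is a prime filter $P_n$ which contains
$R_n$ and is disjoint from $I_0$. Each member of $P_n$ meets each column. So
there are prime filters
\[
Q_{n,a}\supseteq P_n\cup\{B_a\}\qquad(n,a\in\N).
\]
Pass to a subsequence of the rows which is cohesive for the sets
$\{n:x\in Q_{n,a}\}$, where $x\in L$ and $a\in\N$. After renumbering, the
truth value of ``$x\in Q_{n,a}$'' is eventually constant in $n$. Hence
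\[
N_a=\{x:x\in Q_{n,a}\text{ for almost all }n\}
\]
is a prime filter, and it contains $B_a$. We represent the number $a$ by
$N_a$. The sequences $(N_a)$ and $(P_n)$ are discrete.

\medskip\noindent{\it The operations.} Let $\Gamma\subseteq\N^3$ be the graph
of addition or of multiplication. Let $(a^1_n,a^2_n,a^3_n)_{n\in\N}$ be a
computable list of $\Gamma$ in which each triple occurs infinitely often. For
$i=1,2,3$ let $\mathcal Q^i=(Q_{n,a^i_n})_{n\in\N}$. These sequences are
discrete, since $R_n\in Q_{n,a}$. We claim that $\Gamma(a^1,a^2,a^3)$ holds iff
\begin{equation}\label{op}
\begin{split}
&\forall x_1\in N_{a^1}\ \forall x_2\in N_{a^2}\ \forall x_3\in N_{a^3}\\
&\qquad\exists P\in\{P_n:n\in\N\}\ \bigwedge_{i=1,2,3}
\exists Q\in\mathcal Q^i\ [P\subseteq Q\ \&\ x_i\in Q].
\end{split}
\end{equation}
If the triple is in $\Gamma$, take $P=P_n$ for a sufficiently large $n$ at
which the triple is listed. For the converse, apply (\ref{op}) with
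$x_i=B_{a^i}$, obtaining $P=P_n$. Since the rows are disjoint, the only member
of $\mathcal Q^i$ which contains $P_n$ is $Q_{n,a^i_n}$. Since the columns are
disjoint, $B_{a^i}\in Q_{n,a^i_n}$ implies $a^i=a^i_n$. So the triple is in
$\Gamma$.

\medskip
The order of $L$ is $\Sigma^0_3$ on indices, and its operations are
computable. The usual constructions of prime filters in a countable
distributive lattice, and of a cohesive set, each require a fixed finite
number of jumps, uniformly. So there is a number $m_0$, independent of $\cS$,
such that $\emptyset^{(m_0)}$ computes the index sets of the eight ideals
which Fact~\ref{discrete} associates with $(N_a)$, $(P_n)$ and the sequences
$\mathcal Q^i$ for the two operations. These ideals are definable via
$\psi_{m_0}$. We have proved the following.

\begin{lemma}\label{copy}
There is a fixed scheme of formulas which codes a copy of $\Nops$ with
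parameters in each nontrivial Rogers semilattice. The parameters $\bar p$
determine a separated interval $L$ which is a lattice, and an ideal $I$ of
$L$. Numbers are represented by the $I$-atoms, modulo the relation
$x\wedge y\notin I$. \eop
\end{lemma}

\section{Interpreting true arithmetic}\label{int}

We now prove the Main Theorem. A structure in which $\Nops$ can be coded with
parameters has a hereditarily undecidable theory (see
\cite[Section 2.1]{N98}). So Lemma~\ref{copy} gives the first assertion.

For the second, we single out the standard models by the method of
\cite[Section 2.2]{N98}. Let $\alpha_0(\bar p)$ be a {\it correctness
condition} for the scheme of Lemma~\ref{copy}, which states that
\begin{itemize}
\item $L$ is a separated interval and a lattice, and $I$ is an ideal of $L$;
\item $x\wedge y\notin I$ is an equivalence relation on the $I$-atoms;
\item the two ternary relations given by (\ref{op}) are compatible with it,
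and make the quotient a model $M_{\bar p}$ of $PA^-$, the finitely axiomatized
theory of the nonnegative parts of discretely ordered rings.
\end{itemize}
The parameters from Section~\ref{cod} satisfy $\alpha_0$.

Consider an arbitrary $\bar p$ satisfying $\alpha_0$. Let $J$ be the ideal of
$L$ generated by the $I$-atoms which represent standard numbers of
$M_{\bar p}$.

\begin{lemma}\label{std}
An $I$-atom lies in $J$ iff it represents a standard number. Moreover,
$\Theta J\le_T\emptyset^{(m_1)}$ for a number $m_1$ which depends neither on
$\bar p$ nor on $\cS$.
\end{lemma}

\pf Suppose that $x\le x_1\vee\dots\vee x_l$, where $x$ is an $I$-atom and the
$x_i$ represent standard numbers. Since $L$ is distributive,
$x=\bigvee_i(x\wedge x_i)$. Since $x\notin I$, some $x\wedge x_i$ is outside
$I$. So $x$ represents the same number as $x_i$.

A number is standard iff a finite chain of successors leads to it from $0$. By
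Fact~\ref{arith}, this condition is arithmetical on indices, at a level
determined by the scheme. The same is then true of membership in $J$. \eop

Let $\alpha_{st}(\bar p)$ express $\alpha_0(\bar p)$ together with the
following.
\begin{quote}
For all $\bar q$, consider the set of numbers of $M_{\bar p}$ whose
representatives all satisfy $\psi_{m_1}(x;\bar q)$. If this set contains $0$
and is closed under successor, then it equals $M_{\bar p}$.
\end{quote}
This holds if $M_{\bar p}$ is standard. Conversely, $L$ is separated. So by
Lemma~\ref{std} and the Definability Lemma, the standard part of $M_{\bar p}$
is one of the sets considered. Hence $\alpha_{st}(\bar p)$ implies that
$M_{\bar p}$ is standard.

For a sentence $\chi$ of arithmetic, let $\widetilde\chi(\bar p)$ be the
formula which expresses $M_{\bar p}\models\chi$. By Lemma~\ref{copy}, in every
nontrivial Rogers semilattice
\[
\Nops\models\chi\ \Leftrightarrow\
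\RS\models\exists\bar p\,[\alpha_{st}(\bar p)\ \&\ \widetilde\chi(\bar p)].
\]
Together with Fact~\ref{arith}, this shows that $\Th(\RS)$ and true arithmetic
are many-one equivalent. By padding sentences we can make both reductions
one-one, and Myhill's theorem gives a computable isomorphism. \eop

The interval in Lemma~\ref{exist} lies above the given numbering $\nu$. The
parameters and the quantifiers of $\psi_m$ need only refer to degrees above
the bottom of the interval concerned. Hence the same proof shows that the Main
Theorem holds for every upper cone $\{\dg x\in\RS:\dg x\ge\dg a\}$ which has at
least two elements.

\end{document}
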